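# Communicating across mismatched guessing orders: uncertainty graphs have bounded chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob each rank $N$ items, and the two ranks of every item differ by at most $\ell$. Haramaty and Sudan (2012) asked whether Alice can deterministically tell Bob her top item with a number of bits independent of $N$. We show that she can. The optimal length is $(1+o(1))\log \ell$, and the associated uncertainty graph has chromatic number $\ell^{1+o(1)}$ uniformly in $N>\ell$. The method also gives zero-error compression with uncertain priors, with no dependence on $N$, for all sufficiently light-tailed priors. For arbitrary priors we reduce the dependence on $N$ but do not remove it.

## 1. Introduction

Logarithms are base 2, and $[N]=\{1,\dots,N\}$. All our schemes are one-way, deterministic and zero-error.

### The problems

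A *guessing order* is a bijection $G:[N]\to[N]$, where $G(x)$ is the rank of item $x$. Two orders are *$\ell$-close* if $|G(y)-\tilde G(y)|\le\ell$ for all $y$. Alice knows $G$ and an item $x$. She sends a string from which Bob, who knows only an $\ell$-close order $\tilde G$, must recover $x$. Both know $N$ and $\ell$.

The *uncertainty graph* $\mathcal U_{N,\ell}$ has the orders as vertices. Two orders are adjacent if they are $\ell$-close and have different top items. Haramaty and Sudan [2] open their paper by asking whether, for $\ell=2$, the top item can be sent with a number of bits independent of $N$. They leave open both this and the corresponding question of whether $\chi(\mathcal U_{N,\ell})$ is bounded by a function of $\ell$.

Their question is the prototype of *compression with uncertain priors* [3]. There Alice holds a distribution $P$ on $[N]$ and draws $x\sim P$. Bob holds a distribution $Q$ that is *$\Delta$-close* to $P$, meaning $2^{-\Delta}P\le Q\le2^{\Delta}P$.

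### Previous results

With shared randomness, Juba, Kalai, Khanna and Sudan [3] achieve expected length $H(P)+2\Delta+O(1)$. Braverman and Juba [4] showed that this is essentially optimal. Without randomness, the best general bounds I know of are those of [2]:

- $\chi(\mathcal U_{N,\ell})=O(\ell^2\log N)$, and $\chi(\mathcal U_{N,\ell})\le 2^{O(\log^*N)}$ for fixed $\ell$.
- Zero-error compression is possible with expected length $O(H(P)+\Delta+\log\log N)$.
- If failure probability $\epsilon$ is allowed, length $2^{O(H(P)/\epsilon+\Delta\log^*N+1)}$ is possible. For flat, geometric and binomial priors this scheme has no error, but its bound still grows with $N$.

They also show that a colouring which reads only a bounded number of top ranks needs unboundedly many colours. Golowich [5] sharpened the upper and lower bounds for related truncated graphs. Those bounds also grow with $N$.

### New results

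**Theorem 1.** For all $N,\ell\ge1$ there is a prefix-free scheme for $\ell$-close orders that sends an item of rank $r=G(x)$ with
$$\log(r+\ell)+O\big(\sqrt{\log(r+\ell)}\big)$$
bits, where the implied constant is absolute. If $N\ge r+\ell$, every scheme needs at least $\log(r+\ell)-1$ bits for some input of rank at most $r$. Moreover, for all $N>\ell$,
$$\ell+1\le\chi(\mathcal U_{N,\ell})\le(\ell+1)\,2^{O(\sqrt{\log(\ell+1)})}.$$

This answers the question of Haramaty and Sudan, with the optimal leading term.

For priors, fix $0<\gamma<1/2$ and define the effective support size
$$D_\gamma(P)=\max\Big\{1,\ \sup_{t\ge0}\,2^{-t^\gamma}\,\#\{y:P(y)\ge2^{-t}\}\Big\}.$$
It is bounded independently of $N$ whenever the $i$-th largest probability is $O(2^{-(\log i)^{1/\gamma}})$.

**Theorem 2.** Fix $0<\gamma<1/2$ and $0<\xi\le1$. For all $N,\Delta$ there is a prefix-free scheme, correct for all $\Delta$-close $P,Q$, with expected length at most
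$$(1+\xi)\log D_\gamma(P)+O_{\gamma,\xi}\big(1+H(P)^\gamma+\Delta^{\gamma/(1-2\gamma)}\big).$$
In particular, one scheme achieves $(1+\xi)H(P)+O_\xi(1+\Delta)$ for every $P$ that is log-concave in some enumeration of $[N]$. Bob need not know the enumeration. This class includes all flat, geometric and binomial priors.

**Theorem 3.** Let $n^*=\log^*N+4$. There is a prefix-free scheme for arbitrary $\Delta$-close priors with expected length at most
$$(H(P)+1)\,2^{O(n^*(\Delta+\log\log n^*))}.$$

For fixed $H(P)$ and $\Delta$, this grows more slowly than every iterated logarithm of $N$. The previous zero-error bound was $O(\log\log N)$.

### The idea

Our decoder resembles the guessing decoder GRAND of Duffy, Li and Médard [1]. Its receiver tests candidates for membership in a code-book, in order of likelihood, and stops at the first hit. It can abandon the search after $R$ guesses, so about $\log R$ check bits suffice however large the universe is.

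Their analysis uses a random code-book, which is unavailable here. We build the membership test from the guessing order itself, using gradually decaying weights. Give item $y$ the weight $\min\{1,(R/G(y))^2\}$, and lay the items along a line with these lengths, as in arithmetic coding. The total length is at most $2R$. Alice's and Bob's lengths agree up to a factor $1+O(\ell/R)$.

Their absolute positions can still differ by about $\ell$, so they need common landmarks on the line. When $R\ge N$ every weight is 1, the two lines coincide, and landmarks are free. We then lower $R$ repeatedly by a large factor $B$ and carry the landmarks along. Each step amplifies earlier disagreement by a constant $C$ that does not depend on $B$. The disagreement created $i$ steps from the end is proportional to $B^{-i}$. For $B=2C$ the total is a convergent series, so the number of steps does not matter.

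The weighted landmarks and the clock in Lemma 4 are inspired by marker constructions in topological dynamics [6, 7]. All proofs below are self-contained.

## 2. Rulers

A *gauge* is a measure $\mu$ on $\mathbb R$ whose density lies between two positive constants. The *$\mu$-distance* between two points is the measure of the interval between them. A *$\mu$-coordinate* is an increasing parametrisation of the line in which $\mu$ is Lebesgue measure. It is unique up to translation. Two gauges are *$\varepsilon$-close* if each is at most $1+\varepsilon$ times the other.

A *marking* is a function $\psi:\mathbb R\to[0,1]$ that is positive at only finitely many points of each bounded interval. These points are its *marks*. A mark is *full* if $\psi=1$ there. Relative to a gauge, a marking is

- *$\delta$-separated* if distinct marks are at distance at least $\delta$;
- *$W$-dense* if every closed interval of length $W$ contains a full mark.

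Let $\psi,\tilde\psi$ be markings with gauges $\mu,\tilde\mu$. They are *$\eta$-close at scale $\delta$* if the following holds, and also holds with their roles exchanged:

> whenever $\psi(z)>\eta$, there is a point $b$ with $\tilde\psi(b)\ge\psi(z)-\eta$ whose distance from $z$ is at most $\eta\delta$ in both gauges.

This condition weakens as $\eta$ or $\delta$ increases. It is vacuous for $\eta\ge1$.

A *ruler* for $\mu$ is a family $(\psi_\delta)_{\delta\in2^{\mathbb Z}}$ in which each $\psi_\delta$ is $\delta$-separated and $16\delta$-dense. Two rulers are *$\eta$-close* if, for each $\delta$, their markings of index $\delta$ are $\eta$-close at scale $\delta$.

Each construction below uses only one party's data. Tildes denote the same construction applied to the other party's data.

### Separating marks

**Lemma 4.** Let $0<\delta\le W$ and $\rho=W/\delta$. To each gauge $\mu$ and $W$-dense marking $\psi$ one can assign a marking $\psi^*$ such that:

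(a) $\psi^*$ is $\delta$-separated.

(b) Every closed interval of length $6\delta$ containing no mark of $\psi$ contains a full mark of $\psi^*$.

(c) If $\mu,\tilde\mu$ are $\varepsilon$-close and $\psi,\tilde\psi$ are $\eta$-close at scale $W$, then $\psi^*,\tilde\psi^*$ are $144\rho^3(\eta+\varepsilon)$-close at scale $\delta$.

*Proof.* Work in a $\mu$-coordinate and put
$$g(t)=\max_{z\le t}\big(z-W(1-\psi(z))\big),\qquad A(t)=\frac1\delta\int_t^{t+\delta}g(u)\,du.$$
By density, the maximum is attained at a mark in $[t-W,t]$, and $t-W\le g(t)\le t$. The function $g$ is nondecreasing, and it is constant on intervals without marks. Almost everywhere,
$$A'(t)=\frac{g(t+\delta)-g(t)}{\delta}\in[0,2\rho].$$
Define a clock $c$, an oscillation $\omega$, and the new marking by
$$c(t)=t-A(t),\qquad \omega(t)=A(t+2\delta)-A(t-2\delta),$$
$$\psi^*(t)=\begin{cases}\max\{0,\,1-2\omega(t)/\delta\}&\text{if }c(t)\in\delta\mathbb Z,\\0&\text{otherwise.}\end{cases}$$
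As functions on the line, $c$, $\omega$ and $\psi^*$ do not depend on the origin of the coordinate. The function $\omega$ is nonnegative and $2\rho$-Lipschitz. Since $\omega(t)\ge g(t+2\delta)-g(t-\delta)$,
$$\omega(t)<\delta/2\quad\Longrightarrow\quad \tfrac12\le c'\le1\ \text{ a.e. on }[t-\delta,t+\delta].\tag{1}$$

(a) If $\psi^*(t)>0$ and $0<|t'-t|<\delta$, then (1) gives $0<|c(t')-c(t)|<\delta$. Hence $c(t')\notin\delta\mathbb Z$.

(b) If $[u,u+6\delta]$ has no mark of $\psi$, then $g$ is constant on it. On $[u+2\delta,u+3\delta]$ we therefore have $\omega=0$ and $c'=1$. So $c$ takes a value in $\delta\mathbb Z$ there, at a full mark of $\psi^*$.

(c) Put $\kappa=12\rho^2(\eta+\varepsilon)$. We must prove $12\rho\kappa$-closeness, and may assume $12\rho\kappa<1$. Take a point where $\psi^*>12\rho\kappa$ and make it the origin of both coordinates. Write each party's functions in that party's coordinate. The change $h$ from the $\mu$-coordinate to the $\tilde\mu$-coordinate satisfies $|h(u)-u|\le\varepsilon|u|$, and so does its inverse.

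Let $\theta=4(\eta+\varepsilon)W$. We claim that
$$g(u)\le\tilde g(u+\theta)+\theta\qquad(|u|\le3W).\tag{2}$$
Let the mark $z\in[u-W,u]$ attain $g(u)$. If $\psi(z)\le\eta$, then $g(u)\le u-W+\eta W\le\tilde g(u)+\eta W$. Otherwise there is $b$ with $\tilde\psi(b)\ge\psi(z)-\eta$ and $|b-h(z)|\le\eta W$. Then $|b-z|\le(\eta+4\varepsilon)W$. Hence $b\le u+\theta$ and $b-W(1-\tilde\psi(b))\ge g(u)-\theta$. This proves (2).

Average (2) and its symmetric counterpart over $[t,t+\delta]$, and use the Lipschitz bound on $A$ and $\tilde A$. This gives
$$|A(t)-\tilde A(t)|\le3\rho\theta=\kappa\delta\qquad(|t|\le2\delta).$$
Thus $|\tilde c(0)-c(0)|\le\kappa\delta$. Also $\tilde\omega(0)\le\omega(0)+2\kappa\delta<\delta/2$, because $\psi^*(0)>4\kappa$.

By (1) there is $b$ with $|b|\le2\kappa\delta$ and $\tilde c(b)=c(0)\in\delta\mathbb Z$. At this point
$$\tilde\omega(b)\le\omega(0)+2\kappa\delta+4\rho\kappa\delta\le\omega(0)+6\rho\kappa\delta,$$
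so $\tilde\psi^*(b)\ge\psi^*(0)-12\rho\kappa$. The distance from the origin to $b$ is at most $4\kappa\delta$ in both gauges. The other direction is symmetric. ∎

### Transferring a ruler

The important feature of the next lemma is that the coefficient of $\eta$ does not depend on $a$.

**Lemma 5.** There is an absolute constant $C\ge1$ with the following property. Let $a\ge1$. To gauges $\mu\le\nu\le e^a\mu$ and a ruler for $\nu$, one can assign a ruler for $\mu$. If $\mu,\tilde\mu$ are $\varepsilon$-close, $\nu,\tilde\nu$ are $\varepsilon$-close, and the input rulers are $\eta$-close, then the output rulers are $C(\eta+a\varepsilon)$-close.

*Proof.* We construct each output marking separately. After multiplying all gauges by a power of two and reindexing the input ruler $(\psi_s)$, we may assume that the required scale is $2^{-18}$. Work in a $\mu$-coordinate, so that $\nu$ has density in $[1,e^a]$.

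**Step 1: smooth $\nu$.** Let $k(z)=\frac12e^{-|z|}$ and $K(z)=\int_{-\infty}^zk$. Put
$$m(u)=\int k(u-v)\,d\nu(v),\qquad \Phi(u,t)=\int\big(K(u-v)-\mathbf 1_{v<t}\big)\,d\nu(v).$$
Both integrals converge absolutely. We have $1\le m\le e^a$, and $\ln m$ is 1-Lipschitz because $\ln k$ is. Moreover,
$$\partial_u\Phi=m,\qquad\Phi(u,t)-\Phi(u,t')=\nu[t,t']\quad(t<t').\tag{3}$$
So for each $t$ there is a unique $p(t)$ with $\Phi(p(t),t)=0$. The map $p$ is an increasing bijection of the line, and
$$\int_{p(t)}^{p(t')}m(u)\,du=\nu[t,t'].\tag{4}$$

**Step 2: select marks.** Let $\Lambda(z)=\max\{0,1-\operatorname{dist}(z,[4,7])\}$, and define
$$\varphi(p(t))=\max_{s\in2^{\mathbb Z}}\ \min\Big\{\psi_s(t),\ \Lambda\Big(\log\frac{m(p(t))}{s}\Big)\Big\}.$$
None of these definitions depends on the origin of the coordinate.

Let $I$ be a closed unit interval and $m_0=\min_Im$. Then $m\le em_0$ on $I$. By (4), the interval $p^{-1}(I)$ has $\nu$-length between $m_0$ and $em_0$.

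Choose $s$ with $16s\le m_0<32s$. Then $p^{-1}(I)$ contains a full mark of $\psi_s$, and $16\le m/s\le128$ on $I$. Hence $\varphi$ is 1-dense.

A scale $s$ contributes a mark in $I$ only if $m_0/256<s<em_0/8$. There are at most seven such scales, and each contributes at most $1+em_0/s$ marks. So $I$ contains at most $7+512e<1400$ marks. In particular, $I$ contains a closed interval of length $6\cdot2^{-14}$ without marks.

**Step 3: compare $\varphi$ and $\tilde\varphi$.** Put $\zeta=\eta+50a\varepsilon$. We show that these markings are $12\zeta$-close at scale 1. We may assume $\zeta<1/12$, so that $a\varepsilon<1/600$.

Take a point where $\varphi>12\zeta$ and make it the origin of both coordinates. Write $0=p(t)$, and let $s$ attain the maximum defining $\varphi(0)$. Let $h$ be the change of coordinates, so $|h(v)-v|\le\varepsilon|v|$. Writing $v$ and $t$ in the $\mu$-coordinate,
$$\tilde m(0)=\int k(h(v))\,d\tilde\nu(v),\qquad \tilde\Phi(0,t)=\int\big(K(-h(v))-\mathbf 1_{v<t}\big)\,d\tilde\nu(v).$$

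We use three estimates. First, since $K'=k$ and $|k'|=k$ almost everywhere,
$$|k(h(v))-k(v)|,\ \ |K(-h(v))-K(-v)|\ \le\ \tfrac\varepsilon2|v|e^{-(1-\varepsilon)|v|}.\tag{5}$$

Second,
$$\int|v|e^{-(1-\varepsilon)|v|}\,d\nu(v)\le16a\,m(0)+32\le48a\,m(0).\tag{6}$$
Indeed, for $|v|\le4a$ the integrand is at most $16a\,k(v)$. For $|v|>4a$ the density of $\nu$ is at most $e^{|v|/4}$, so that region contributes at most $\int|v|e^{-|v|/4}dv=32$.

Third,
$$\int|K(-v)-\mathbf 1_{v<t}|\,d\nu(v)\le2m(0).\tag{7}$$
The left side is $\int_{v\ge t}K(-v)\,d\nu+\int_{v<t}K(v)\,d\nu$. These two terms are equal because $\Phi(0,t)=0$. If $t\ge0$, the first integrand equals $k(v)$. If $t\le0$, the second does. So each term is at most $m(0)$.

Combine (5)–(7) with $\tilde\nu\le2\nu$ and $|\tilde\nu-\nu|\le\varepsilon\nu$. We obtain
$$|\tilde m(0)-m(0)|\le50a\varepsilon\,m(0),\qquad|\tilde\Phi(0,t)|\le50a\varepsilon\,m(0).\tag{8}$$

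Since $\psi_s(t)\ge\varphi(0)>\eta$, there is a point $b$ with $\tilde\psi_s(b)\ge\psi_s(t)-\eta$ at $\tilde\nu$-distance at most $\eta s\le\eta\,m(0)$ from $t$. By (3) and (8), $|\tilde\Phi(0,b)|\le\zeta m(0)$.

On $[-1,1]$ we have $\tilde m\ge(1-\zeta)m(0)/e\ge m(0)/3$. Therefore $|\tilde p(b)|\le3\zeta$ in the $\tilde\mu$-coordinate. It follows that
$$\Big|\ln\frac{\tilde m(\tilde p(b))}{m(0)}\Big|\le3\zeta+2\zeta.$$
As $\Lambda$ is 1-Lipschitz and $5/\ln2<8$, we get $\tilde\varphi(\tilde p(b))\ge\varphi(0)-8\zeta$. The point $\tilde p(b)$ is within $6\zeta$ of the origin in both gauges. With the symmetric argument, this proves the claim.

**Step 4: apply Lemma 4 twice.** Apply it to $\varphi$ with $W=1$ and $\delta=2^{-14}$. By Step 2, the result $\varphi^*$ is $2^{-14}$-separated and 1-dense.

Apply it to $\varphi^*$ with $W=1$ and $\delta=2^{-18}$. An interval of length $16\delta=2^{-14}$ has at most one mark of $\varphi^*$ in its interior. It therefore contains a closed interval of length $6\delta$ without marks. So the output is $\delta$-separated and $16\delta$-dense.

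Both applications have absolute values of $\rho$. By Step 3 and Lemma 4(c), the two outputs are $C(\eta+a\varepsilon)$-close at scale $\delta$, for an absolute $C$. ∎

## 3. The membership test

Fix $L\ge1$, numbers $a_0,\dots,a_{L-1}\ge1$, and $\varepsilon_0\ge\dots\ge\varepsilon_{L-1}\ge0$. A *ladder* is a sequence of weight functions $w_0,\dots,w_L:[N]\to(0,1]$ with
$$w_i\le w_{i+1}\le e^{a_i}w_i,\qquad w_L\equiv1.$$
Two ladders are *close* if $w_i$ and $\tilde w_i$ agree pointwise within a factor $1+\varepsilon_i$ for every $i<L$.

**Proposition 6.** Let $M\ge1$, and let $q\ge2$ be a power of two such that
$$\eta:=\sum_{i<L}C^{i+1}a_i\varepsilon_i\le\frac1{136q}.\tag{9}$$
Suppose that Alice and Bob know these parameters and hold close ladders, that $\sum_yw_0(y)\le M$, and that Alice's item satisfies $w_0(x)=1$. Then Alice can send a string that gives Bob a test passed by $x$ and by no other item. Its length depends only on $M$ and $q$, and is at most
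$$\Big(1+\frac8{\log q}\Big)\log(2M)+\log q+8.$$

*Proof.* Let $\mu_i$ have density $w_i(y)$ on $[y-1,y)$ and density 1 outside $[0,N)$. Then $\mu_L$ is Lebesgue measure for both parties. Both start with the ruler $\psi_\delta=\mathbf 1_{\delta\mathbb Z}$ and apply Lemma 5 repeatedly to reach a ruler for their own $\mu_0$. By induction, the final rulers are $\eta$-close. Note that $\varepsilon_0\le\eta$.

Let $F,\tilde F$ be coordinates for $\mu_0,\tilde\mu_0$, and let $z_y=y-\frac12$. Put
$$n=\Big\lceil\frac{\log(2M)}{\log q}\Big\rceil,\qquad\delta_j=\tfrac12q^{n-j}\quad(0\le j\le n).$$
Thus $\delta_0\ge M$ and $\delta_n=\frac12$. For $1\le j<n$, a party's *$j$-marks* are the marks of its ruler at scale $\delta_j$. For both parties, the only 0-mark is the point $0$, which is full.

*Encoding.* For each $0\le j<n$, Alice takes the last full $j$-mark $u_j\le z_x$. Then $0\le F(z_x)-F(u_j)\le16\delta_j$. She rounds this offset down to a multiple $o_j$ of $\delta_{j+1}/8$ and sends it. There are at most $128q+1$ possible values, so $\log q+8$ bits suffice for each $j$. This gives the stated length.

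*The test.* An item $y$ passes if, for every $0\le j<n$, Bob has a $j$-mark $b_j(y)$ with
$$|\tilde F(z_y)-\tilde F(b_j(y))-o_j|\le\delta_{j+1}/4.\tag{10}$$

*The item $x$ passes.* Bob has a $j$-mark within $\tilde\mu_0$-distance $\eta\delta_j$ of $u_j$. For that mark, the left side of (10) is at most
$$\delta_{j+1}/8+16\varepsilon_0\delta_j+\eta\delta_j\le(1/8+17\eta q)\,\delta_{j+1}\le\delta_{j+1}/4.$$

*No other item passes.* Suppose $y$ passes, and let $d=|\tilde F(z_y)-\tilde F(z_x)|$. Since the 0-mark is unique, (10) gives $d\le\delta_1/2$.

Suppose $d\le\delta_j/2$ with $1\le j<n$. By (10), the marks $b_j(x)$ and $b_j(y)$ are at distance at most $\delta_j/2+\delta_{j+1}/2<\delta_j$. By separation they coincide, and (10) then gives $d\le\delta_{j+1}/2$.

Hence $d\le\delta_n/2=1/4$. But $y\ne x$ would imply $d>\tilde w_0(x)/2\ge1/4$. ∎

Bob now decodes as in GRAND: he queries items in his own order and returns the first that passes.

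## 4. Proofs of Theorems 1 and 2

We use the standard prefix-free encoding of an integer $j\ge0$ in $O(\log(j+2))$ bits. We also use $e^z\le1+2z$ for $0\le z\le1$.

### Proof of Theorem 1

Set $B=2C$ and $a=2\ln B\ge1$, and fix an integer $c_0\ge1088\,Ca$. Alice first sends $j=\lceil\log(r+\ell)\rceil$. Both parties put
$$q=2^{\lceil\sqrt j\rceil},\qquad R=c_0q2^j,\qquad R_i=RB^i,$$
and take the least $L\ge1$ with $R_L\ge N$. Alice uses the weights
$$w_i(y)=\min\{1,(R_i/G(y))^2\}.$$
Bob does the same with $\tilde G$. These are ladders with $a_i=a$.

The function $t\mapsto2\ln\max\{t,R_i\}$ is $(2/R_i)$-Lipschitz. So $|\ln w_i-\ln\tilde w_i|\le2\ell/R_i\le1$, and the ladders are close with $\varepsilon_i=4\ell/R_i$. Condition (9) holds for every $L$, because
$$\sum_{i<L}C^{i+1}a\,\frac{4\ell}{R(2C)^i}\le\frac{8Ca\ell}{R}\le\frac1{136q}.$$
Since $r\le R$, we have $w_0(x)=1$. Also
$$\sum_yw_0(y)\le R+R^2\sum_{t>R}t^{-2}\le2R.$$
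Apply Proposition 6 with $M=2R$. As $\log(2M)=j+O(\sqrt j)$, the total length is $j+O(\sqrt j)$. The header $j$ determines the length of the rest, so the code is prefix-free. Bob finds $x$ within $r+\ell$ guesses.

For the lower bound, fix Bob's order. Each of his first $r+\ell$ items has rank at most $r$ in some $\ell$-close order: if necessary, swap it with his $r$-th item. These $r+\ell$ inputs need distinct strings. One of the strings has length at least $\log(r+\ell)-1$.

Now colour each order by the string that encodes its top item. If two adjacent orders had the same colour, then Bob, holding one of them, would have to decode that string to both top items. So the colouring is proper, which gives the upper bound on $\chi$. For the lower bound, the cyclic shifts of the first $\ell+1$ entries of any order form a clique. ∎

### Proof of Theorem 2

Write $D=D_\gamma(P)$ and $T=(\log N)^{1/\gamma}$. Let $f(y)=\min\{T,\log(1/P(y))\}$, and define $\tilde f$ from $Q$ in the same way. Then $|f-\tilde f|\le\Delta$, and
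$$\#\{y:f(y)\le t\}\le De^{t^\gamma}\qquad(t\ge0).\tag{11}$$
For $t<T$ this follows from the definition of $D$. For $t\ge T$ it follows from $N=2^{T^\gamma}$.

Fix a power of two $q$ with $\log q\ge16/\xi$, and define $B$ by $B^{1-2\gamma}=2C$. Alice takes the least power of two $R\ge1$ with
$$R\ge f(x),\qquad 8CB^\gamma\Delta R^{2\gamma-1}\le\frac1{136q}.\tag{12}$$
She sends $\log R$ and $\lceil\log D\rceil$. Put $R_i=RB^i$, take the least $L\ge1$ with $R_L\ge T$, and set
$$w_i(y)=\exp\big(2R_i^\gamma-2\max\{f(y),R_i\}^\gamma\big).$$
Bob does the same with $\tilde f$. These are ladders with $a_i=2R_{i+1}^\gamma$, and $w_0(x)=1$.

We have $|\ln w_i-\ln\tilde w_i|\le\Delta R_i^{\gamma-1}\le1$, so we may take $\varepsilon_i=2\Delta R_i^{\gamma-1}$. Then
$$C^{i+1}a_i\varepsilon_i=4CB^\gamma\Delta R^{2\gamma-1}2^{-i},$$
and (12) implies (9). By (11),
$$\sum_yw_0(y)=\int_R^\infty\#\{f\le t\}\,e^{2R^\gamma-2t^\gamma}\,d(2t^\gamma)\le2De^{R^\gamma}.$$

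Apply Proposition 6 with $M=2^{1+\lceil\log D\rceil}e^{R^\gamma}$. Including the headers, the length is at most $(1+\xi)\log D+O_{\gamma,\xi}(R^\gamma)$. By the choice of $R$,
$$R^\gamma=O_{\gamma,\xi}\big(1+f(x)^\gamma+\Delta^{\gamma/(1-2\gamma)}\big).$$
Jensen's inequality gives $\mathbb E f(x)^\gamma\le H(P)^\gamma$, which proves the first assertion.

Now let $P$ be log-concave, with interval support, in some enumeration. Let $p$ be its largest value and $j=\lceil2/p\rceil$. A term at distance $j$ from the mode is at most $p/2$, since otherwise the total mass would exceed 1. By log-concavity, a term at distance $ij$ is at most $p2^{-i}$. So $\#\{P\ge2^{-t}\}=O((1+t)/p)$, and
$$\log D_{1/3}(P)\le\log(1/p)+O(1)\le H(P)+O(1).$$
Apply the first assertion with $\gamma=1/3$ and $\xi/2$. The term $O_\xi(H(P)^{1/3})$ is at most $\frac\xi2H(P)+O_\xi(1)$, which gives the second assertion. ∎

## 5. Arbitrary priors: proof of Theorem 3

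This argument does not use rulers. Bob guesses the bits of $x$ by likelihood, and Alice identifies the positions where he might be wrong. The recursion on bit positions goes back to Cole and Vishkin [8]. A similar recursion along heavy paths appears in private learning [9].

Consider nonnegative weight vectors $p,q$ on $[N]$, not necessarily normalised, that agree pointwise within a factor $K\ge2$. Say that a prefix-free scheme has *cost* $S(N,K)$ if, whenever $p(x)>0$, its length is at most
$$S(N,K)\Big(1+\log\frac{\|p\|_1}{p(x)}\Big).$$
For $N\le2$, cost 1 is achievable. We show that for $0<\beta\le1$ one can achieve
$$S(N,K)=O\big(K^2\log(K/\beta)\big)\,S(n,K^{1+\beta}),\qquad n=\lceil\log N\rceil.\tag{13}$$

Place the items at the leaves of a complete binary tree of depth $n$, padding with zero weights. Write $p(v)$ for the total weight below a node $v$, and $v0,v1$ for its children. Call an internal node on the path to $x$ *doubtful* if its child off the path has at least $K^{-2}$ times the $p$-weight of its child on the path. At every other internal node of the path, the child on the path is strictly heavier under $q$.

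Suppose both parties know a node $u$ on the path, initially the root. For $0\le d<n$, define
$$p_u(d)=\sum_{v}\min\{p(v0),p(v1)\}\,p(v)^\beta,$$
where $v$ ranges over the nodes of depth $d$ in the subtree of $u$. Define $q_u$ likewise. These two vectors agree within a factor $K^{1+\beta}$.

Charge each term to the leaves below the lighter child, breaking ties arbitrarily. A leaf $y$ receives $p(y)p(v)^\beta$ from each ancestor $v$ that charges it. The weights of these ancestors at least halve from one to the next. Hence
$$\|p_u\|_1\le\frac{p(u)^{1+\beta}}{1-2^{-\beta}}\le\frac2\beta\,p(u)^{1+\beta}.\tag{14}$$

If no doubtful node lies at or below $u$, Alice sends 0, and Bob follows $q$-heavier children to $x$. Otherwise let $v$ be the first such node, let $d$ be its depth, and let $u'$ be its child on the path. Alice sends 1. She then sends $d$, using the smaller scheme with weights $p_u,q_u$, and one bit specifying $u'$. Bob follows $q$-heavier children to depth $d$ and moves to $u'$. Both continue from $u'$.

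Let $\lambda=\log(p(u)/p(u'))$. Since $v$ is doubtful,
$$\lambda\ge\log(1+K^{-2})\ge K^{-2},\qquad p_u(d)\ge K^{-2}p(u')^{1+\beta}.$$
By (14), this round uses at most
$$2+S(n,K^{1+\beta})\big(1+\log(2K^2/\beta)+2\lambda\big)=O\big(K^2\log(K/\beta)\big)\,S(n,K^{1+\beta})\,\lambda$$
bits. The values of $\lambda$ telescope to at most $\log(\|p\|_1/p(x))$. This proves (13).

Start with $K=2^{\Delta+1}$ and take $\beta=1/n^*$. After at most $n^*$ applications of (13), the universe has size at most 2. Throughout, the ratio is at most $K^{(1+\beta)^{n^*}}\le K^3$. The cost is therefore $2^{O(n^*(\Delta+\log\log n^*))}$.

Finally, take $p=P$ and $q=Q$ and average over $x\sim P$. One extra flag bit lets Alice send items of probability zero verbatim. ∎

## 6. What remains open

Theorem 1 settles the ranking question of [2] and the boundedness of $\chi(\mathcal U_{N,\ell})$. Their broader question, whether $O(H(P)+\Delta+1)$ bits suffice for *all* priors, is not settled here. For power-law tails our ladders do not satisfy (9), and the bound of Theorem 3 still depends on $N$.

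It also remains open whether $\chi(\mathcal U_{N,\ell})=O(\ell)$. Our absolute constants are very large, and we make no claim of computational efficiency.
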